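\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\h}{\mathcal H}
\newcommand{\kk}{\mathcal K}
\newcommand{\g}{\mathfrak g}
\newcommand{\W}{\mathbf W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{On the Classification of Prequantizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I show that an integrable prequantization either obeys no polynomial relation beyond Dirac's rules, or else describes finitely many points of phase space, and I classify those of the second kind. The classification holds on every connected symplectic manifold, the torus included, except for surfaces of genus zero and finite area, where it fails.
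\end{abstract}

\maketitle

\section{Introduction}

Dirac's rules ask for a representation of a Poisson algebra by self-adjoint operators. Since Groenewold and Van Hove, most work on them has aimed to show that they become inconsistent once irreducibility or a von Neumann rule is added; see \cite{ggt,g2}. Gotay \cite{g1} discovered that this can fail: the torus has a full quantization. His solution, however, is a Kostant-Souriau prequantization. Whether anything essentially different is possible is the problem of classifying prequantizations, which is raised and left open in \cite[\S2]{g2}. The familiar examples suggest the following guess.

\begin{quote}
\emph{A prequantization which obeys any algebraic law besides Dirac's acts on wave functions of finitely many points of phase space.}
\end{quote}

Some definitions are needed. Let $(M,\omega)$ be a connected symplectic manifold of dimension $2n\ge2$, with $\iota_{X_f}\omega=-df$ and $\{f,k\}=X_fk$. Let $\g$ be the Lie algebra of compactly supported functions of mean zero. The corresponding Lie group $G$ consists of the homotopy classes of isotopies generated by Hamiltonians $f_t\in\g$ with a common compact support, cf.\ \cite[\S43]{km}. A unitary representation of $G$ is \emph{smooth} if its smooth vectors are dense.

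\begin{defn}
A \emph{prequantization} is a linear map $Q$ from $C^\infty(M)$ to symmetric operators preserving a dense subspace $D$ of a Hilbert space $\h$, with
\begin{equation}\label{dirac}
Q(\{f,k\})=i[Q(f),Q(k)],\qquad Q(1)=I.
\end{equation}
It is \emph{integrable} if $D$ consists of smooth vectors for a unitary representation $\Pi$ of $G$, and $Q(f)=i\,d\Pi(f)$ on $D$ for $f\in\g$.
\end{defn}

When $M$ is compact, $\Pi$ determines $Q$ up to the choice of domain. In general it determines $Q$ on $\g$, and it is $\Pi$ that I classify.

\begin{defn}
A prequantization is \emph{free} if every noncommutative polynomial relation among the $Q(f)$ is a consequence of linearity and \eqref{dirac}.
\end{defn}

Thus a single extra relation, of any degree, makes $Q$ non-free. This happens if a polynomial von Neumann rule holds, or if the Casimir element of a semisimple subalgebra acts as a scalar. It also happens whenever the $Q(f)$ are differential operators of bounded order on some finite-dimensional manifold (\S4).

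Call $M$ \emph{exceptional} if it is a surface of genus zero and finite area. I prove that the guess is correct for integrable prequantizations of every other $M$. The irreducible non-free ones correspond bijectively to pairs $(N,\sigma)$, where $N$ is a number of points and $\sigma$ is an irreducible representation of their stabilizer which sees only finitely many derivatives of a Hamiltonian at those points. No geometric realization of $\h$ is assumed; the positions of the points are constructed from $\Pi$.

Representations induced from jets at finite sets go back to Kirillov \cite{k}; see also \cite{vgg}, and \cite{c} for irreducibility results. The closest classification theorems I know are those of Ismagilov \cite{i1,i2}, for certain classes of representations of the full diffeomorphism group. For the sphere, representations of functional dimension two were studied in \cite{gk}. The Hamiltonian case has its own difficulty: balls cannot be shrunk, so local questions depend on how much room $M$ has. The exceptional surfaces show that this dependence is real.

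\section{Prequantization}

Let $\Pi$ be smooth, with smooth vectors $\h^\infty$, and write $Q(f)=i\,d\Pi(f)$ on $\h^\infty$. For $v\in\h^\infty$ the map $f\mapsto Q(f)v$ is continuous in the test function topology, and
\[
\frac d{dt}\Pi(g_t)v=-iQ(f_t)\Pi(g_t)v
\]
along any smooth curve $g_t$ with Hamiltonian $f_t$. Subrepresentations are again smooth.

For open $W\subset M$, let $\g(W)$ consist of those $f$ for which $f\omega^n$ has a primitive compactly supported in $W$. For connected $W$ these are all the $f\in C_c^\infty(W)$ of mean zero. Let $G(W)\subset G$ be the corresponding group of isotopies, and $I-E(W)$ the projection onto its fixed vectors. The range of $E(W)$ is the closed span of $Q(\g(W))\h^\infty$. Applying a partition of unity to primitives gives
\begin{equation}\label{union}
E\Big(\bigcup W_\alpha\Big)=\bigvee E(W_\alpha).
\end{equation}

An \emph{$N$-cell} is a tuple $\W=(W_1,\dots,W_N)$ of disjoint open sets. I identify it with the open subset $\prod W_i$ of the manifold $M_N$ of $N$-point subsets of $M$. The groups $G(W_i)$ commute, and
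\[
\h(\W):=E(W_1)\cdots E(W_N)\h
\]
is the closed span of the vectors $Q(f_1)\cdots Q(f_N)v$ with $f_i\in\g(W_i)$. By \eqref{union} and compactness of supports, $\h(\W)$ is spanned by the $\h(\W')$, where $\W'\subset\W$ runs over products of balls subordinate to any given open cover of $\W$. I call this \emph{subdivision}.

\begin{defn}
$\Pi$ has \emph{rank} at most $N$ if $\h(\W)=0$ for all $(N+1)$-cells. It is \emph{pure} of rank $N$ if, in addition, the spaces $\h(\W)$ for $N$-cells span a dense subspace.
\end{defn}

Splitting off this span repeatedly, one writes any representation of finite rank uniquely as a sum of pure ones of distinct ranks. Rank zero means trivial.

Now fix $\gamma=\{x_1,\dots,x_N\}\in M_N$, with stabilizer $G_\gamma$. Call a smooth unitary representation $\sigma$ of $G_\gamma$ on $\h_\sigma$ \emph{local} if it is trivial on $G(M\setminus\gamma)$. For $k\ge1$ let $\mathfrak n_k\subset\g$ consist of the functions whose $k$-jets vanish on $\gamma$.

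\begin{lem}\label{jets}
A local representation is a direct sum of representations, each of which annihilates some $\mathfrak n_k$.
\end{lem}

\begin{proof}
Let $\xi$ be a smooth vector. For $f$ supported in a fixed compact neighborhood of $\gamma$, one has $\|d\sigma(f)\xi\|\le C\|f\|_{C^k}$ for some $k$. Modulo $\g(M\setminus\gamma)$, each $f\in\mathfrak n_k$ equals such a function of arbitrarily small $C^k$ norm. So $\xi$ is fixed by the normal subgroup of isotopies with Hamiltonians in $\mathfrak n_k$. The fixed spaces of these subgroups are invariant and increasing, and their union is dense.
\end{proof}

On each summand $d\sigma$ thus factors through $N$ copies of the finite-dimensional algebra $\mathbb R\oplus\mathfrak j_k$, where $\mathfrak j_k$ consists of Taylor polynomials with terms of degrees $2,\dots,k$. It is an extension of $\mathrm{sp}(2n,\mathbb R)$ by a nilpotent algebra, and is perfect. I call the self-adjoint generators of the copies of $\mathbb R$ the \emph{charges}.

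Since $G$ is transitive on $M_N$ and preserves Liouville measure, it acts unitarily on the $L^2$ sections of $G\times_{G_\gamma}\h_\sigma$. Call this representation $\Ind\sigma$; compactly supported smooth sections are smooth vectors. The group $G(W)$ acts trivially over configurations missing $W$, so the rank is at most $N$. \emph{Define $\Pi_\sigma$ to be the pure part of rank $N$ of $\Ind\sigma$.}

The sections $Q(f_1)\cdots Q(f_N)\psi$, with $f_i\in\g(W_i)$ and $\psi$ smooth and compactly supported, span a dense subspace of $\h(\W)$. Moreover
\begin{equation}\label{values}
\text{their values are dense in each fiber over }\W.
\end{equation}
Indeed, if $a_i(x_i)=0$ and $X_{f_i}a_i(x_i)=1$, then $Q(f_1)\cdots Q(f_N)(a_1\cdots a_N\psi)$ has the value $(-i)^N\psi(\gamma)$ at $\gamma$.

For example, let $N=1$. If the charge is a scalar $c\ne0$, then $\exp tf$ acts as $e^{-itc}$ on sections supported where $f=1$, so $\Pi_\sigma=\Ind\sigma$. This includes the Kostant-Souriau prequantizations. If $\sigma$ is trivial and $M$ is compact, $\Pi_\sigma$ acts on the functions of mean zero.

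\section{The Classification Theorem}

\begin{thm}[Classification Theorem]\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] An integrable prequantization is non-free iff $\Pi$ has finite rank.
\item[(b)] Suppose $M$ is not exceptional. Then $\sigma\mapsto\Pi_\sigma$ is a bijection from the equivalence classes of local representations of $G_\gamma$ onto those of pure representations of rank $N$. It preserves direct sums, and $\Pi_\sigma$ is irreducible iff $\sigma$ is.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of \textup{(a)}]
Finite rank gives a relation $Q(f_0)\cdots Q(f_N)=0$, which by the Poincar\'e-Birkhoff-Witt theorem does not follow from \eqref{dirac}. Conversely, by the same theorem, an extra relation can be written
\[
\sum c_{a_1\dots a_m}Q(F_{a_1})\cdots Q(F_{a_m})+\text{terms of lower degree}=0,
\]
with $m\ge1$, with $c\neq0$ symmetric, and with the $F_a$ linearly independent modulo constants. The field
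$\kappa=\sum c_{a_1\dots a_m}X_{F_{a_1}}\otimes\cdots\otimes X_{F_{a_m}}$
on $M^m$ is nonzero at some tuple $x$ of distinct points. Choose disjoint balls $W_i\ni x_i$ and $k_i\in C_c^\infty(W_i)$, and commute the relation with $Q(k_1),\dots,Q(k_m)$. A term dies if two $k_i$ fall on the same factor, so
\[
\sum c_{a_1\dots a_m}Q(\{F_{a_1},k_1\})\cdots Q(\{F_{a_m},k_m\})=0.
\]
Taking adjoints twice extends this from $D$ to $\h^\infty$.

For $v,w\in\h^\infty$, extend $\ip w{Q(f_1)\cdots Q(f_m)v}$ from $\prod\g(W_i)$ to a distribution $\Lambda$ on $\prod W_i$, using the kernel theorem. The last identity says that $\kappa$ contracts to zero with the tensor $d_1\cdots d_m\Lambda$ of mixed derivatives. As $v,w$ are arbitrary, the same holds for every image of $\kappa$ under $\prod G(W_i)$. The stabilizer of $x$ induces $\prod\mathrm{Sp}(T_{x_i}M)$, which is irreducible on $\bigotimes T_{x_i}M\otimes\mathbb C$. So finitely many images form a frame near $x$, and there $d_1\cdots d_m\Lambda=0$ for all $v,w$. Hence $\h(\W)=0$ for a small $m$-cell about $x$. By transitivity and subdivision this holds for all $m$-cells.
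\end{proof}

The idea for (b) is to cut vectors along hypersurfaces, and so to build a position observable. I first do this for one point.

\subsection*{Cutting}
Let $O\subset M$ be open and connected, and let $\Pi$ be a smooth representation of $G(O)$ on $\kk$, of rank at most one. Say that $v$ is \emph{inert} on $W$ if $E(W)v=0$. By \eqref{union} there is a largest such open set; its complement in $O$ is $\supp v$. Two facts will be used constantly.

\begin{enumerate}
\item[(F1)] If $g\in G(W)$, then $\Pi(g)v-v\in E(W)\kk$. By the rank condition, vectors in $E(W)\kk$ have support in $\overline W$.
\item[(F2)] Let $C$ be compact in an open set $V$, with $V\setminus C$ connected and $v$ inert on $V\setminus C$. If the Hamiltonians of two isotopies $g_t,g_t'$ in $G(V)$ agree near the trace $\{(t,g_tz):z\in C\}$, then $\Pi(g_t)v=\Pi(g_t')v$, because $g_t^{-1}g_t'\in G(V\setminus C)$. In particular $\ip w{\Pi(g_t)v}$ is constant if $g'_t$ can be chosen in some $G(W)$ with $w$ inert on $W$.
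\end{enumerate}

Whenever I cut off a Hamiltonian, its mean is restored to zero by a bump function placed away from the sets in question.

A \emph{chart} is a Darboux ball $V\subset O$ of radius $10r$, and $B$ is the concentric ball of radius $r$. For compact convex $C\subset\overline B$, let $F(C)$ be the space of vectors inert on $V\setminus C$. Fix a radial cutoff $\chi\in C_c^\infty(V)$ equal to $1$ on $8B$. For $|a|<5r$ put $T_a=\Pi(\exp\chi\ell_a)$, where $\ell_a$ is the linear Hamiltonian, vanishing at the center, of translation by $a$. Note that $T_a^*=T_{-a}$.

\begin{lem}\label{orth}
Let $v\in F(C)$ and $w\in F(C')$. Then $\ip w{T_bv}$ is the same for all $b$ with $|b|=3r$. It equals $\ip wv$ if $C$ and $C'$ lie in opposite closed half-spaces.
\end{lem}

\begin{proof}
By (F2), the continuous function $a\mapsto\ip w{T_av}$ is locally constant off the compact convex set $C'-C$. The complement of this set is connected and contains every $b$. In the second case its closure contains $0$.
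\end{proof}

Let $h\in\g(O)$ have flow $\varphi_t$, and put $R_t=\Pi(\exp th)$ and $S=\{h=0\}$. Call $x\in\kk$ a \emph{jump} at a regular point $z\in S$ if, near $z$, its support lies in $S$.

\begin{lem}\label{jump}
\textup{(a)} If $x$ is a jump at $z$, then for a small ball $B$ about $z$ it is fixed by $\exp f$ whenever $f\in\g(B)$ vanishes on $S$.

\textup{(b)} If $x$ is a jump all along the orbit from $z$ to $\varphi_Tz$, then $R_Tx-x$ is inert near $\varphi_Tz$. In particular, $x$ is inert near $\varphi_Tz$ iff it is inert near $z$.
\end{lem}

\begin{proof}
(a) Take a small chart about $z$ in which $h$ is a coordinate. Since $\exp f$ preserves $S$, the vector $y=\Pi(\exp f)x-x$ lies in $F(\overline B\cap S)$ and in $E(B)\kk$. Lemma \ref{orth} gives $\|y\|^2=\ip y{T_by}$. This vanishes, as $T_by$ is inert on $B$.

(b) Near a point $\varphi_tz$ of the orbit, choose $f$ as in (a) with $f=h$ near that point. For a small ball $A$ about it and small $s$, (F2) gives $R_{-s}=\Pi(\exp(-sf))$ on $E(A)\kk$. So $R_sx-x$ is inert on $A$. The identity
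$R_{t+s}x-x=R_s(R_tx-x)+(R_sx-x)$
now shows that inertness of $R_tx-x$ near $\varphi_tz$ is a locally constant property of $t$. It holds at $t=0$.
\end{proof}

For a ball $A$, let $Z_t$ be the operator $\Pi(\exp tk)$ on $E(A)\kk$, where $k\in\g(O)$ equals $1$ near $\overline A$. By (F2) it does not depend on $k$. The next lemma, needed only for surfaces, says that an uncharged jump cannot have a loose end.

\begin{lem}\label{end}
Let $n=1$, and let the line $S=\{q=0\}$ in a chart $V$ meet $\overline B$. Let $S'$ be a component of $(S\cap V)\setminus\overline B$. Let $A$ be the disc of radius $r/10$ about the point $z\in S'$ at distance $3r$ from the center. If $u$ is inert on $V\setminus(\overline B\cup S')$ and $E(A)u$ is fixed by all $Z_t$, then $u$ is inert near $z$.
\end{lem}

\begin{proof}
Let the coordinate $p$ increase along $S'$ away from $B$. Take a square $A'\subset A$ about $z$ to which Lemma \ref{jump}(a) applies. Consider $f=\alpha(p)\beta(q)\in\g(A')$, where $\beta=1$ near $0$, $\int\beta=0$, and $\alpha$ rises, stays constant, and then falls. For small $\epsilon>0$ put $y=\Pi(\exp\epsilon f)u-u$. The flow carries $S$ to the graph $q=\pm\epsilon\alpha'(p)$. By the hypothesis on $Z_t$, the vector $y$ is inert wherever $f$ is locally constant. So $\supp y$ lies in two disjoint closed rectangles $L_1,L_2$, over the rise and the fall respectively, on opposite sides of $S$.

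For $|a|<5r$ with nonpositive $p$-component, let $g_a\in G(V)$ translate $L_1$ by $a$. Generate it by multiplying $\ell_a$ with a fixed cutoff vanishing near $L_2$. Vary $a$ so that $L_1+a$ leaves $S$, passes around $B$, and returns on the other side of $S$, ending with a small $a$ normal to $S$. By (F2) and continuity, $\ip u{\Pi(g_a)y}$ does not change.

The final vector $y'=\Pi(g_a)y$ lies in $E(A)\kk$, since by (F2) this last $g_a$ may be cut off inside $A$. Its support lies in a closed half of $\overline A$ bounded by $S$. Translating it a distance $r$ away from $S$ does not change $\ip u{y'}$, and puts it in $E(W)\kk$ for a disc $W$ on which $u$ is inert. Hence $\ip uy=0$. As $\|u+y\|=\|u\|$, it follows that $y=0$.

Thus $u\perp Q(f)\kk^\infty$ for these $f$. By Lemma \ref{jump}(a) the same holds for $f\in\g(A')$ vanishing on $S$. The functions $\alpha$ span all test functions on the interval, so the two kinds of $f$ span $\g(A')$.
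\end{proof}

\begin{lem}\label{cut}
Suppose $O$ is not exceptional. Each $z_0\in O$ is the center of arbitrarily small charts, independent of $\kk$, in which
\[
F(C)=F(C^+)+F(C^-)
\]
whenever a hyperplane cuts a compact convex $C\subset\overline B$ into closed parts $C^\pm$.
\end{lem}

\begin{proof}
First choose a periodic Hamiltonian. If $n\ge2$, take a Darboux ball with complex coordinates $\zeta$ in which $z_0$ has $|\zeta_1|=|\zeta_2|\ne0$. Let $h$ be $|\zeta_1|^2-|\zeta_2|^2$ times a radial cutoff equal to $1$ on a ball containing $z_0$. If $n=1$, take an embedded circle $\Gamma$ through $z_0$, nonseparating if $O$ has positive genus and bounding a disc otherwise. On a standard annulus about $\Gamma=\{q=0\}$, let $h$ be an odd compactly supported function of $q$, equal to $q$ near $0$.

In both cases the orbits near $z_0$ have a common least period $2\tau$. Choose a Darboux ball $\Omega$ about $z_0$ in which $h$ is a coordinate $q$. Take it so small that each orbit meets it in at most one segment, and $\varphi_\tau\Omega\cap\Omega=\emptyset$. Let $V$ be a concentric chart with $2V\subset\Omega$. An element of $G(\Omega)$ acting on $V$ as a rigid motion carries the given hyperplane to $S$. After moving $V$, I may therefore assume that the hyperplane is $S$, and that $C^+=C\cap\{q\ge0\}$.

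Let $v\in F(C)$, and choose $b$ with $C+b\subset\{q<0\}$. By (F1), the support of $v-T_bv$ in all of $O$ lies in $C\cup(C+b)$. Put
\[
x=E(\{h>0\})(v-T_bv),\qquad v^+=x-R_\tau x.
\]
Then $\supp x\subset C^+\cup S$. Also $v^+$ is inert on $V\cap\{q<0\}$, and $v-v^+$ is inert on $V\cap\{q>0\}$. So it suffices to show that $v^+$ is inert near each $z\in(S\cap V)\setminus C$.

One of the two half-orbits between $\varphi_\tau z$ and $z$ misses $C$. If the one flowing into $z$ does, Lemma \ref{jump}(b) finishes the argument. Otherwise $z$ lies downstream of $C$, and that lemma shows that $x-R_{-\tau}x$ is inert near $z$. For any small ball $A$ on which it is inert,
\begin{equation}\label{hol}
\delta:=E(A)v^+=(I-R_{2\tau})E(A)x.
\end{equation}
To control $R_{2\tau}$ I use the standard variation formula. If $g_s\in G$ is represented by an isotopy $g_{s,t}$ with Hamiltonian $f_{s,t}$, $0\le t\le2\tau$, then the curve $s\mapsto g_s$ has Hamiltonian $k_s$ given by
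\begin{equation}\label{var}
k_s(g_sz)=\int_0^{2\tau}(\partial_sf_{s,t})(g_{s,t}z)\,dt.
\end{equation}
On a connected open set fixed pointwise by all $g_s$, each $k_s$ is constant.

\emph{The case $n\ge2$.} The loop $\mathrm{diag}(e^{it},e^{-it})$ contracts in $\mathrm{SU}(2)$. Cutting off the quadratic Hamiltonians of a contraction gives a curve $g_s$ from $1$ to $\exp2\tau h$ which fixes the inner ball pointwise. Evaluating \eqref{var} at $\zeta=0$ shows that $k_s=0$ on that ball. By (F2), $R_{2\tau}=I$ on $E(A)\kk$, so $\delta=0$.

\emph{The case $n=1$.} Let $S'$ be the downstream ray, and take $A$ as in Lemma \ref{end}. For every $s_0>0$ there is a compactly supported one-form $\lambda$ on $O$, closed on the annulus, with $\oint_\Gamma\lambda=1$ and
\[
\omega_s:=\omega+s\,d\lambda>0\qquad(0\le s\le s_0).
\]
In positive genus take $\lambda$ closed. Otherwise $O$ has infinite area; let $d\lambda$ be a positive bump of mass one inside $\Gamma$, balanced by a thinly spread negative mass outside. Subtracting an exact form makes $\lambda$ vanish on $\Omega$.

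Let $\psi_s$ be the flow of the field $Y_s$ with $\iota_{Y_s}\omega_s=-\lambda$. Then $\psi_s^*\omega_s=\omega$, and $\psi_s$ fixes $\Omega$ pointwise. So $h_s=h\circ\psi_s$ has all the properties required of $h$, and yields a vector $v_s^+$. The difference $v_s^+-v^+$ is inert on $V\setminus S$ and upstream of $C$, hence on $V$ by Lemma \ref{jump}(b). Thus $\delta$ is the same for all $h_s$.

On the other hand $\partial_sh_s=-\lambda(X_h)\circ\psi_s$. So for $g_s=\exp2\tau h_s$, formula \eqref{var} gives $k_s=\pm1$ on $\Omega$, the sign depending only on the orientation of $\Gamma$. Write $Z_{\pm s}=e^{isc}$, where $c$ is self-adjoint and commutes with $R_{2\tau}$. By (F2) and \eqref{hol},
\[
\delta\in\operatorname{Ran}\,(I-e^{isc}R_{2\tau})\qquad\text{for all }s\ge0.
\]
Let $\nu$ be the joint spectral measure of $\delta$ for $(c,R_{2\tau})$, on $\mathbb R\times S^1$. Then $\int|1-e^{isc}\eta|^{-2}d\nu(c,\eta)<\infty$ for all $s\ge0$. On $\{1/m\le|c|\le m\}$ let $\theta(c,\eta)$ be the least $s\ge0$ with $e^{isc}\eta=1$. Since $|1-e^{isc}\eta|\le m|s-\theta|$, the image under $\theta$ of this part of $\nu$ gives mass $O(\epsilon^2)$ to $[s-\epsilon,s+\epsilon]$, for each $s$. Its distribution function has derivative zero everywhere, so it vanishes. Hence $c\delta=0$. By Lemma \ref{end}, $v^+$ is inert near the center of $A$. By Lemma \ref{jump}(b) it is inert everywhere downstream of $C$.
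\end{proof}

\subsection*{The position observable}
Now let $\Pi$ be a pure representation of $G$ of rank $N\ge1$. A \emph{model} over an $N$-cell $\W$ is a unitary representation $\hat\Pi$ of $\prod G(W_i)$ containing $\h(\W)$, together with a projection-valued measure $P$ on $\W$, such that
\begin{enumerate}
\item[(M1)] $\hat\Pi(g)P(\Sigma)\hat\Pi(g)^{-1}=P(g\Sigma)$;
\item[(M2)] for open $W\subset W_i$, the group $G(W)$ fixes the range of $P\{z_i\notin W\}$ pointwise.
\end{enumerate}
By (M2), $\h(\W')\subset\operatorname{Ran}P(\W')$ for each subcell $\W'$, so models restrict to subcells. For $v,w\in\h(\W)$ put $\mu_{w,v}=\ip w{P(\cdot)v}$.

\begin{lem}\label{model}
\textup{(a)} If $M$ is not exceptional, each point of $M_N$ lies in a cell with a model.

\textup{(b)} For any $M$, the measures $\mu_{w,v}$ do not depend on the model.
\end{lem}

\begin{proof}
(a) Surround the given points by balls $U_i$ with disjoint closures. The manifold $O_i=M\setminus\bigcup_{j\ne i}\overline U_j$ is connected and not exceptional, and $G(O_i)$ has rank at most one on $\kk_i=\prod_{j\ne i}E(U_j)\h$. Choose charts $V_i\subset U_i$ by Lemma \ref{cut}, and concentric closed cubes $K_i\subset B_i$ with interiors $A_i$. Put $K=\prod K_i$ and $\mathbf A=\prod A_i$.

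For a box $C=\prod C_i\subset K$, let $F(C)$ consist of the vectors in $\h(\mathbf U)$ fixed by all $G(V_i\setminus C_i)$. If $C$ is cut in two in its $i$th factor, then $F(C)=F(C^+)+F(C^-)$. To see this, apply Lemma \ref{cut} to the subspace of $\kk_i$ fixed by the $G(V_j\setminus C_j)$, $j\ne i$, and then apply $E(U_i)$.

Let $T_i$ be an operator $T_b$ for the chart $V_i$, as in Lemma \ref{orth}. By that lemma, on $F(K)$,
\[
(w,v):=\Big\langle w,\prod(I-T_i)v\Big\rangle=2^{-N}\Big\langle\prod(I-T_i)w,\prod(I-T_i)v\Big\rangle .
\]
So this form is positive semidefinite. Since $G(A_i)$ fixes $T_i^{\pm1}F(K)$ pointwise, the form is invariant under $\prod G(A_i)$ and agrees with the original inner product on $\h(\mathbf A)$. Let $\hat F(K)$ be the Hausdorff completion, and $\hat F(C)$ the closure of the image of $F(C)$. By Lemma \ref{orth}, boxes with disjoint interiors give orthogonal subspaces. Hence
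\[
\hat F(K)=\bigoplus\hat F(C)
\]
over the cubes of any dyadic subdivision, compatibly with refinement. Riemann sums therefore converge in norm to a representation of the continuous functions on $K$. Let $P$ be its spectral measure.

A box $C$ with dyadic vertices has $\hat F(C)\subset\operatorname{Ran}P(C)$. So for compact $Y$, the range of $P(Y)$ lies in the sum of the $\hat F(C)$ over the cubes of any given level which meet $Y$. This gives (M2), since each element of $G(W)$ lies in $G(W')$ for some $W'\Subset W$. Also $\hat\Pi(g)\hat F(C)\subset\hat F(C')$ when $gC\subset C'$. Passing to fine subdivisions gives $\hat\Pi(g)P(Y)\hat\Pi(g)^{-1}\le P(gY)$, and (M1) follows by symmetry. The range of $P(\mathbf A)$ is the required model.

(b) By subdivision, it suffices to take $v,w$ in the spaces of two small subcells. If these are disjoint, $\mu_{w,v}=0$. Otherwise I may assume $v,w\in\h(\mathbf B)$, where the $B_i$ are the inner balls of charts $V_i\subset W_i$ of radius $10r$. Fix unit linear functions $\ell_i$ and numbers $t_i$, and put $\Sigma=\{z\in\mathbf B:\ell_i(z_i)\le t_i\text{ for all }i\}$.

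Choose $\phi_i$ vanishing near $(-\infty,t_i]$, with $0\le\phi_i'\le3r$, and $\phi_i'=3r$ on $[t_i+\epsilon,\infty)$. Let $g$ be the product of the time-one maps of the functions $\phi_i(\ell_i)$, cut off outside $8B_i$. By (M2), $g$ fixes $P(\Sigma)v$. It moves out of $\mathbf B$ every point having some $\ell_i(z_i)\ge t_i+\epsilon$. The rest of $\mathbf B\setminus\Sigma$ decreases to the empty set as $\epsilon\to0$. So by (M1),
\[
\mu_{w,v}(\Sigma)=\lim_{\epsilon\to0}\ip w{\Pi(g)v}.
\]
The right side does not involve the model. These values determine the Fourier transform of $\mu_{w,v}$, and hence $\mu_{w,v}$ itself.
\end{proof}

\begin{lem}\label{glue}
Suppose the cells with models cover $M_N$. Then there is a unique positive-operator-valued measure $\Phi$ on $M_N$, with $\Phi(M_N)=I$, such that $\ip w{\Phi(\cdot)v}=\mu_{w,v}$ for every model. It is $G$-covariant and commutes with the commutant of $\Pi$. Moreover $\Phi(\Sigma)E(W)=0$ if no configuration in $\Sigma$ meets $W$.
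\end{lem}

\begin{proof}
If two cells are disjoint in $M_N$, their spaces are orthogonal. Indeed, their factors cannot be matched in intersecting pairs. By Hall's marriage theorem some $N+1$ of the $2N$ factors are then pairwise disjoint, and the rank condition applies.

Next let $v\in\h(\W')$ and $w\in\h(\W'')$, with $\W',\W''$ connected. In any cell with a model containing both, $\mu_{w,v}$ is concentrated on $\W'\cap\W''$. It is the same for any two such cells, by Lemma \ref{model}(b) applied to a component of their intersection.

Choose a cover of $M_N$ by connected cells $\W^\alpha$, such that all those meeting any given one lie in a single cell with a model. For finite sums $v=\sum v_\alpha$ and $w=\sum w_\alpha$ with terms in $\h(\W^\alpha)$, let $\mu_{w,v}$ be the sum of the $\mu_{w_\beta,v_\alpha}$ over intersecting pairs. Its total mass is $\ip wv$. On each $\W^\alpha$ the measure $\mu_{v,v}$ is computed in a single model, so it is positive. Hence $|\mu_{w,v}(\Sigma)|\le\|w\|\,\|v\|$. Thus $\mu_{w,v}$ depends only on the sums $v,w$, and extends by continuity to define $\Phi$. Subdivision and the preceding paragraph show that $\Phi$ agrees with every model.

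Any such $\Phi$ is given by the same formula, since cross terms between disjoint cells vanish by positivity. So $\Phi$ is unique. The operators $\Pi(g)$, and the unitaries commuting with $\Pi$, carry models to models. This gives covariance and commutation.

Finally let $g\in G(W')$ with $W'\Subset W$. By subdivision, $\h$ is spanned by vectors $v$ belonging to small cells of two kinds. Either all factors miss $W'$, and then $\Pi(g)v=v$ by the rank condition; or one factor lies in $W$, and then $\Phi(\Sigma)$ kills both $v$ and $\Pi(g)v$. So $\Phi(\Sigma)(\Pi(g)-I)=0$.
\end{proof}

The last step adapts \O rsted's proof \cite{o} of Mackey's imprimitivity theorem.

\begin{proof}[Proof of Theorem \ref{main}\textup{(b)}]
Let $\Pi$ be pure of rank $N\ge1$, and take $\Phi$ from Lemmas \ref{model} and \ref{glue}. For $v,w\in\h^\infty$, covariance expresses the derivative of $\mu_{w,v}$ along $X_f$ through $\mu_{Q(f)w,v}$ and $\mu_{w,Q(f)v}$. These fields span the tangent spaces of $M_N$, so all derivatives of $\mu_{w,v}$ are measures. Thus it has a smooth density $\rho_{w,v}$ relative to Liouville measure. By Sobolev's inequality,
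\[
\rho_{v,v}(\gamma)\le\sum_j\|u_jv\|^2
\]
for finitely many fixed polynomials $u_j$ in the $Q(f)$.

Let $\h_\sigma$ be the Hausdorff completion of $\h^\infty$ for the form $\rho_{w,v}(\gamma)$, and $e:\h^\infty\to\h_\sigma$ the natural map. The formula $\sigma(g)e(v)=e(\Pi(g)v)$ defines a unitary representation of $G_\gamma$. It is smooth by the estimate above, and local by the last assertion of Lemma \ref{glue}. Put
\[
(Jv)(g)=e(\Pi(g)^{-1}v).
\]
This is a smooth section with $\|(Jv)(g)\|^2=\rho_{v,v}(g\gamma)$. So $J$ extends to an isometric intertwiner into $\Ind\sigma$. By purity its range lies in $\Pi_\sigma$.

The sections over a cell, with their multiplication operators, form a model for $\Pi_\sigma$. So the measure $\Phi$ of $\Pi_\sigma$ is the compression of multiplication. It commutes with the projection onto $J\h$. Hence a vector of $\Pi_\sigma$ orthogonal to $J\h$ is orthogonal to $aJv$ for all $a\in C_c(M_N)$ and $v\in\h^\infty$. These sections span a dense subspace, since the values of the $Jv$ are dense in every fiber. Therefore $\Pi\cong\Pi_\sigma$.

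The construction of $\sigma$ from $\Pi$ is canonical. Apply it to a given $\Pi_\sigma$, obtaining $\sigma'$. By \eqref{values}, $\sigma\subset\sigma'$, and $J$ agrees with the inclusion $\Ind\sigma\subset\Ind\sigma'$ on a dense subspace of $\Pi_\sigma$. So all the continuous sections $Jv$ take values in $\h_\sigma$, and $\sigma'=\sigma$. This proves bijectivity. Clearly $\Pi_{\sigma_1\oplus\sigma_2}=\Pi_{\sigma_1}\oplus\Pi_{\sigma_2}$. Since subrepresentations of pure representations are pure, the assertion on irreducibility follows.
\end{proof}

The hypothesis on $M$ entered only through Lemma \ref{cut}, and it cannot be weakened. The example below has functional dimension two, the case considered in \cite{gk}, and I do not claim that it is new. Its inner product is a continuous analogue of the Hermitian forms in \cite{dm}.

\begin{prop}\label{exotic}
If $M$ is exceptional, some pure representation of rank one is not of the form $\Pi_\sigma$.
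\end{prop}

\begin{proof}
Rescaling $\omega$ does not change $G$. First let $M$ be the round sphere of area $2\pi$, and $L=\mathcal O(1)$ its prequantum bundle, of curvature $-i\omega$. The group $G$ acts on the $L$-valued one-forms $\alpha$ with $d_\nabla\alpha=0$, with generators
\[
Q(f)\alpha=-i\nabla(\iota_{X_f}\alpha)+f\alpha.
\]
It preserves the form $[\alpha]=i\int\alpha\wedge\bar\alpha=\|\alpha^{1,0}\|^2-\|\alpha^{0,1}\|^2$.

For a section $u$ of $\mathcal O(k)$, Stokes' theorem gives $\|\partial u\|^2-\|\bar\partial u\|^2=k\|u\|^2$. It also shows that closed forms are orthogonal to all $\nabla u$ for the form above. Since $H^1(\mathcal O(1))=0$, one can write $\alpha=\beta+\nabla u$ with $\beta$ of type $(1,0)$, that is, a section of $\mathcal O(-1)$. Closedness says $\bar\partial\beta=iu\omega$, so every $\beta$ occurs. Then
\[
[\alpha]=[\beta]-[\nabla u]=\|\beta\|^2-\|\bar\partial\beta\|^2=-\|\partial\beta\|^2 .
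\]
Completing for $-[\,\cdot\,]$ gives a nonzero smooth unitary representation $\Pi$. It has rank at most one, as the $Q(f)$ are local. The map $\alpha\mapsto\partial\beta$ embeds it $\mathrm{SU}(2)$-equivariantly in the $L^2$ sections of $\mathcal O(-3)$. So only the spins $\frac32,\frac52,\dots$ occur, each at most once. In particular $\Pi$ is pure.

Suppose $\Pi\cong\Pi_\sigma$. If $f=1$ on a disc $W$, then $Q(f)=I$ on $E(W)\h$. By \eqref{values} the charge is $1$, so $\Pi_\sigma=\Ind\sigma$. Frobenius reciprocity now forces $\dim\h_\sigma=1$. As $\mathfrak j_k$ is perfect, $d\sigma$ is then the same as for $L$. So spin $\frac12$ occurs, a contradiction.

A noncompact exceptional $M$ is, after rescaling, an open subset of this sphere, because area forms of equal finite total area are diffeomorphic \cite{gs}. If the representation of $G(M)$ on $E(M)\h$ were some $\Pi_\sigma$, it would have models. By homogeneity $\Pi$ would have models near every point of the sphere. The proof of Theorem \ref{main}(b) would then apply to $\Pi$, which has just been excluded.
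\end{proof}

\section{Discussion}

First, the theorem covers every integrable prequantization by differential operators of order at most $r\ge1$ on a vector bundle of finite rank. The reason is a familiar count. Locally, each term of the alternating product $\sum\pm A_{j_1}\cdots A_{j_m}$ of such operators contains one derivative of one coefficient of each $A_j$, of total order at most $rm$. Alternation forces these $m$ derivatives to be of distinct types. Only finitely many types have order at most $2r$, so the product vanishes for large $m$. Now take $m=2p$, and let the operators be $Q(f_j),Q(k_j)$, with different pairs supported in disjoint balls. The alternating product is then a nonzero multiple of $\prod Q(\{f_j,k_j\})$, so $Q$ is not free.

Second, the theorem derives the Kostant-Souriau construction, including its integrality condition, from Dirac's rules. Let $N=1$, and let $\sigma$ be irreducible of finite dimension $d$. The algebra $\mathfrak j_k$ has no nontrivial finite-dimensional unitary representation, so only a scalar charge $c$ remains. The value of $(Q(f)-cf)\psi$ at a point therefore depends on $f$ only through $X_f$ at that point. Thus
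\[
Q(f)=-i\nabla_{X_f}+cf\qquad(f\in\g)
\]
for a unitary connection $\nabla$. By \eqref{dirac} its curvature is $-ic\omega$, so $dc[\omega]/2\pi$ is integral.

Third, consider full quantizations in the sense of \cite{g1}. Let $M$ be compact, and let a finite set $\mathcal F\subset\g$ generate a dense Lie subalgebra. Suppose a bounded $T$ commutes with $\Pi(\exp tf)$ for all $f\in\mathcal F$. The $k\in\g$ satisfying $\ip w{TQ(k)v}=\ip{Q(k)w}{Tv}$ on $\h^\infty$ form a closed subspace. It contains $\mathcal F$ and is invariant under these flows, so it is all of $\g$. Hence $\mathcal F$ is irreducibly represented iff $\Pi$ is irreducible. On the torus this applies to Gotay's set, the sines and cosines of the two angles. Its non-free integrable full quantizations are therefore exactly the $\Pi_\sigma$ with $\sigma$ irreducible. His example has one point and a one-dimensional fiber.

Two problems remain. Free prequantizations exist, for instance direct sums of unbounded rank, and I have said nothing about their structure. Nor have I classified the representations of finite rank on the exceptional surfaces. Are they all built from induced representations and closed forms like those of Proposition \ref{exotic}?

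\begin{thebibliography}{99}

\bibitem{c} P. R. Chernoff, \emph{Irreducible representations of infinite-dimensional transformation groups and Lie algebras}, Bull. Amer. Math. Soc. \textbf{13} (1985), 46--48.

\bibitem{dm} P. Deligne and G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES \textbf{63} (1986), 5--89.

\bibitem{gk} M. I. Golenishcheva-Kutuzova, \emph{Irreducible unitary representations of the group $\mathrm{Diff}(S^2,\omega)$ of functional dimension two}, Funct. Anal. Appl. \textbf{25} (1991), 232--234.

\bibitem{g1} M. J. Gotay, \emph{On a full quantization of the torus}, in Quantization, Coherent States and Complex Structures, Plenum, 1995, 55--62; dg-ga/9507005.

\bibitem{g2} M. J. Gotay, \emph{Obstructions to quantization}, in Mechanics: From Theory to Computation, Springer, 2000, 171--216; math-ph/9809011.

\bibitem{ggt} M. J. Gotay, H. B. Grundling and G. M. Tuynman, \emph{Obstruction results in quantization theory}, J. Nonlinear Sci. \textbf{6} (1996), 469--498.

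\bibitem{gs} R. E. Greene and K. Shiohama, \emph{Diffeomorphisms and volume-preserving embeddings of noncompact manifolds}, Trans. Amer. Math. Soc. \textbf{255} (1979), 403--414.

\bibitem{i1} R. S. Ismagilov, \emph{On unitary representations of the group of diffeomorphisms of a compact manifold}, Funct. Anal. Appl. \textbf{6} (1972), 71--72.

\bibitem{i2} R. S. Ismagilov, \emph{On unitary representations of the group of diffeomorphisms of the space $R^n$, $n\ge2$}, Math. USSR-Sb. \textbf{27} (1975), 51--65.

\bibitem{k} A. A. Kirillov, \emph{Unitary representations of the group of diffeomorphisms and of some of its subgroups}, Selecta Math. Soviet. \textbf{1} (1981), 351--372.

\bibitem{km} A. Kriegl and P. W. Michor, \emph{The Convenient Setting of Global Analysis}, Amer. Math. Soc., 1997.

\bibitem{o} B. \O rsted, \emph{Induced representations and a new proof of the imprimitivity theorem}, J. Funct. Anal. \textbf{31} (1979), 355--359.

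\bibitem{vgg} A. M. Vershik, I. M. Gel'fand and M. I. Graev, \emph{Representations of the group of diffeomorphisms}, Russian Math. Surveys \textbf{30}:6 (1975), 1--50.

\end{thebibliography}

\end{document}
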